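# Dictatorship without Non-Bossiness in Multi-Type Markets

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the allocation of bundles of $p\ge 2$ indivisible items to $n$ agents without money, as in multi-type housing markets. It is often said that only dictatorships are strategy-proof and Pareto optimal in such markets. For more than two agents, however, the theorems behind this statement also assume non-bossiness or a stronger axiom.

We remove this assumption whenever $p\ge n-1$ or the supply of items is large. Under unrestricted strict preferences, a mechanism is then strategy-proof and Pareto optimal if and only if a fixed agent picks first and the reports of those who have picked determine who picks next. This covers every market with three agents and, for each $n$, all but finitely many combinations of bundle size and supply. In these markets, *the only use of bossiness is to let an agent reorder those who come after her.*

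## 1 Introduction

This paper is about one question: *which mechanisms for allocating bundles of indivisible items are both strategy-proof and Pareto optimal?* In a multi-type housing market (Moulin 1995), each of $n$ agents must end up with one item from each of $p$ types. In the related quota model (Hatfield 2009), each agent receives $p$ items from a common pool. No money changes hands in either model.

For $p=1$ there are many such mechanisms, including top trading cycles (Shapley and Scarf 1974). For several types, Konishi, Quint, and Wako (2001) showed that the two properties conflict with individual rationality. Adalı, Sikdar, and Xia (2016) asked whether good mechanisms can be designed nevertheless. They extended top trading cycles to lexicographic preferences and obtained strategy-proofness when agents cannot misreport the importance of the types. They also showed that the conflict returns when agents can. These impossibilities exclude mechanisms that respect every endowment, but they do not say which mechanisms remain.

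The usual answer is that only dictatorships remain. For three or more agents, every characterization of this kind that we know assumes *non-bossiness* or group strategy-proofness. Non-bossiness forbids an agent to change other agents' bundles while keeping her own. Thomson (2016) argues that its main justification is technical convenience, and Mackin and Xia (2016) call it the least natural of their axioms. It has therefore remained possible that attractive mechanisms exist and have been missed because they are bossy.

### 1.1 Our contributions

We call a mechanism an *adaptive dictatorship* if agents take their favorite remaining bundles one at a time, and the full reports of the earlier agents determine who is next. Let $q$ be the largest number of disjoint bundles in the market, and let $r$ be the largest number of items of one type in a bundle. A multi-type housing market has $q=n$ and $r=1$.

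**Theorem 1.** *Let $p\ge 2$, and suppose that $p\ge n-1$ or $q\ge n(nr)^p$. On the domain of all strict preferences, a mechanism is strategy-proof and Pareto optimal if and only if it is an adaptive dictatorship.*

In particular, one fixed agent always receives her favorite bundle. This is a private-goods counterpart of the theorem of Gibbard (1973) and Satterthwaite (1975), with no auxiliary axiom. It follows that in these markets at most one agent's endowment can be protected, and that every anonymous lottery over such mechanisms is random serial dictatorship.

The main difficulty is that a bystander might decide a dispute between two other agents through an irrelevant part of her ranking. We rule this out by letting the loser of the dispute name the bystander's favorite bundle as her second choice.

The theorem does not cover markets with both $p\le n-2$ and a small supply. These include two-type housing markets with four or more agents, which remain open.

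### 1.2 Related Work and Discussions

The closest results characterize sequential dictatorships using non-bossiness or group strategy-proofness. Monte and Tumennasan (2015) treat multiple types, and Hatfield (2009) treats quotas. Pápai (2001), Ehlers and Klaus (2003), and Root and Ahn (2020) treat bundles of variable size. Several of these results hold on restricted preference domains, which we do not consider. Mackin and Xia (2016) and Babaioff and Manaker Morag (2024) replace Pareto optimality by neutrality, and keep non-bossiness. Feng (2023) keeps individual rationality and weakens efficiency.

For two agents, non-bossiness is known to be unnecessary (Klaus and Miyagawa 2002; Root and Ahn 2020). Our Step 2 reproves this by the row-and-column argument of Root and Ahn. We also use menus, or option sets, as in Barberà and Peleg (1990). The count in Step 7 is a form of a set-pair inequality of Alon (1985).

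For divisible goods, the corresponding problem goes back to Zhou (1991). Momi (2017) solved it when there are at least as many goods as agents, and Momi (2020) solved it in general. In that model the dictator may vary with the profile, because an agent who receives nothing can choose her (Satterthwaite and Sonnenschein 1981). The same happens with indivisible items if empty bundles are allowed: let agent 3 pick last, and order agents 1 and 2 according to whether agent 3 ranks the empty bundle first. Theorem 1 shows that, in the markets it covers, bundles of a fixed size leave no such escape.

## 2 Preliminaries

A *market* has agents $N=\{1,\dots,n\}$ and a finite set of items, partitioned into types. Type $i$ has a quota $r_i\ge1$, and a *bundle* is a set with exactly $r_i$ items of each type $i$. Put $p=\sum_i r_i$ and $r=\max_i r_i$. We assume $p\ge2$. A *partial bundle* is a subset of a bundle. Two sets *meet* if they share an item.

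The *width* of a set $X$ of items is the largest number of disjoint bundles in $X$. The *supply* $q\ge n$ is the width of the set of all items. We use three elementary facts without further comment.

- Deleting a partial bundle lowers the width by at most one.
- If $X$ has width at least $m$, any $m$ disjoint partial bundles in $X$ can be completed to disjoint bundles in $X$.
- For any bundles $a,b$, some bundle in $a\cup b$ meets both. If $a$ and $b$ are disjoint, $a\cup b$ contains at least four bundles.

An *allocation* gives disjoint bundles to the agents. Each agent has a set of *reports*. Each report specifies a linear order over bundles, and each linear order is specified by at least one report. Allowing several reports per order is needed for the induction, and also covers reports of cardinal utilities without ties.

The *top* of a report is its best bundle. "The report $x\succ y$" means a report that ranks $x$ first and $y$ second. A report is *$X$-first* if it ranks the bundles in $X$ above all others. Reports are *compatible* if their tops are pairwise disjoint. A *mechanism* $f$ maps each profile $P=(R_1,\dots,R_n)$ of reports to an allocation.

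### 2.1 Axiomatic Properties

A mechanism is *strategy-proof* if no agent can obtain a better bundle by changing her report. It is *Pareto optimal* if no other allocation is ever weakly better for everyone than the one it selects. A *dictator* is an agent who receives her top at every profile.

Under Pareto optimality, each agent receives her best bundle among those disjoint from the other agents' bundles. At a compatible profile, everyone receives her top.

### 2.2 Menus and Submarkets

Let $f$ be strategy-proof and Pareto optimal. The *menu* $M_j(P_{-j})$ is the set of bundles that agent $j$ can obtain against the other reports $P_{-j}$. We write $M_j$ when those reports are clear. By strategy-proofness, each agent receives the best bundle in her menu.

Suppose that agent 1 has top $z$. Another agent *invades* $z$ if her bundle meets $z$. In that case $z\notin M_1$.

**Observation 1.** An agent who invades $z$ with bundle $c$ still invades $z$ after switching to any report that ranks $c$ above all bundles disjoint from $z$. This is because $c$ remains in her menu.

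A set of reports is *rich on $X$* if it induces every linear order over the bundles in $X$. Fix the reports of the agents outside a set $K$, and restrict each member of $K$ to a set of reports that is rich on $X$. We call this a *submarket on $X$* if the members of $K$ always receive bundles in $X$ and the outsiders always receive bundles disjoint from $X$. Then $f$ induces a strategy-proof and Pareto optimal mechanism for the agents $K$ and the items $X$.

**Observation 2.** Suppose the outsiders' reports are compatible, and $X$ avoids their tops and has width at least $|K|$. Then the $X$-first reports of $K$ form a submarket on $X$.

To see this, give the outsiders their tops, let the members with bundles in $X$ keep them, and serve the other members from the rest of $X$. Nobody is worse off, so this must already be the allocation chosen by $f$.

## 3 Adaptive Dictatorships

A *history* is a sequence of fewer than $n$ distinct agents, together with their reports. A *selector* $\nu$ maps each history to an agent who does not appear in it.

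> **Algorithm 1: Adaptive dictatorship with selector $\nu$.**
>
> 1. **Input:** a profile $P$.
> 2. Let $h$ be the empty history and $L$ the set of all items.
> 3. Repeat $n$ times: call agent $j=\nu(h)$, give her the best bundle in $L$ according to $R_j$, delete it from $L$, and append $(j,R_j)$ to $h$.
> 4. **Output:** the resulting allocation.

**Example 1** (Mackin and Xia 2016). There are three agents, three houses, and three cars. Agent 1 picks first. Agent 2 is next if agent 1's two best bundles contain the same house, and agent 3 is next otherwise. Suppose agent 1 has top $(1_H,1_C)$ and both others have top $(2_H,2_C)$. Then agent 1's second choice decides who receives $(2_H,2_C)$, so the mechanism is bossy.

**Theorem 1.** *Let $p\ge 2$, and suppose that $p\ge n-1$ or $q\ge n(nr)^p$. On the domain of all strict preferences, a mechanism is strategy-proof and Pareto optimal if and only if it is an adaptive dictatorship.*

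**Proof.** There are seven steps. Steps 1–5 are common to both hypotheses, and Steps 6 and 7 finish one case each.

### Step 1: It suffices to find a dictator.

An adaptive dictatorship is strategy-proof, because an agent's report has no effect before she is called. It is Pareto optimal, because in any other allocation the earliest agent whose bundle changes is worse off.

For the converse, call a market *admissible* if it satisfies the hypothesis of the theorem. We use induction on the number of agents plus the number of items. The case $n=1$ is immediate. Deleting one agent and one bundle preserves admissibility.

Let $f$ be strategy-proof and Pareto optimal. If $f$ has a dictator, each of her reports defines an admissible submarket for the other agents, on the items outside her top. By induction, $f$ is an adaptive dictatorship on each of these submarkets, and hence on the whole market.

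### Step 2: With two agents there is a dictator.

Each agent's menu contains every bundle disjoint from the other's top. Consider tops $a$ and $b$ that meet. Some item of a type in which they overlap lies outside $a\cup b$. Complete this item to a bundle $a'$ disjoint from $b$, and to a bundle $b'$ disjoint from $a$. At the reports $a\succ a'$ and $b\succ b'$, the outcome must be $(a,b')$ or $(a',b)$.

Suppose it is $(a,b')$. Every $R_1$ with top $a$ obtains $a$ against this report of agent 2, so $b\notin M_2(R_1)$. Now let agent 1 report $a\succ a'$ against any $R_2$ with top $b$. If she received $a'$, Pareto optimality would give $b$ to agent 2. So $a\in M_1(R_2)$. Thus agent 1 *wins* $(a,b)$, meaning that she receives $a$ at every profile with these tops. In the other case agent 2 wins $(a,b)$.

If agent 1 wins $(a,b)$ and $b''\ne b$ meets $a$, then agent 2 receives neither $b$ nor $b''$ when she reports $b\succ b''$. So $b''$ is not in her menu, and agent 1 also wins $(a,b'')$. The winner therefore depends only on $a$. By symmetry, it also depends only on $b$. Any two bundles meet a common bundle, so the winner is constant and is a dictator.

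From now on $n\ge3$.

### Step 3: One agent beats all others at all compatible profiles.

**Lemma 1.** *Let $P_{-i}$ be compatible, and let the top of agent $j\neq i$ meet the bundle $x$. Whether $x\in M_i$ does not change when $j$ switches to another report with the same top.*

*Proof.* Suppose $x\notin M_i$. Choose a bundle $a$ disjoint from the other agents' tops, so that $a\in M_i$. When $i$ reports $x\succ a$, she receives $a$ and everyone else receives her top. Agent $j$ keeps her top after the switch, so $i$ still does not receive $x$. The switch is reversible, which gives the other direction. ∎

For compatible $P_{-ij}$, let $X_{ij}$ be the set of items outside its tops. By Observation 2 and Step 2, the $X_{ij}$-first reports of $i$ and $j$ form a submarket with a dictator. If the dictator is $i$, we say that $i$ *beats* $j$. This relation depends only on $P_{-ij}$. If $i$ beats $j$, then Lemma 1 and Pareto optimality give:

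- **(B1)** Whenever $j$'s top lies in $X_{ij}$, the menu $M_i$ contains every bundle in $X_{ij}$.
- **(B2)** Whenever $i$'s top lies in $X_{ij}$, the menu $M_j$ contains no bundle in $X_{ij}$ that meets this top.

**Lemma 2.** *Some agent beats every other agent at every compatible profile.*

*Proof.* **Case 1: $n=3$ and there are exactly $3p$ items.** For a report $R$ of one agent, let $\delta(R)$ be the winner between the other two. Let $a^\perp$ denote the set of bundles disjoint from $a$. We first prove the following claim, which holds under any renaming of the agents.

*If $\delta(R_1)=2$ for some $R_1$ with top $a$, then $\delta$ is constant on agent 3's reports with tops in $a^\perp$.*

Fix this $R_1$. For $b\in a^\perp$, let $\bar b$ be the bundle left over by $a$ and $b$, and fix a report $R_2^b$ of the form $a\succ b$. Let $u$ be the bundle left over by $a$ and agent 1's best bundle in $a^\perp$. Consider the profile $(R_1,R_2^b,R_3)$, where $R_3$ has top $c\in a^\perp$.

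- If $\delta(R_3)=1$, then by (B1) agent 1 receives $a$ and agent 2 receives $b$. So agent 3 receives $\bar b$.
- If $\delta(R_3)=2$, then by (B1) agent 2 receives $a$. If $\delta(R_2^b)=1$, agent 1 receives her best bundle in $a^\perp$ by (B1). Otherwise she receives $\bar c$ by (B2). So agent 3 receives $u$ or $c$.

Suppose both values of $\delta$ occur among reports with one top $c$. For every $\bar b\ne c$, the menu $M_3(R_1,R_2^b)$ then omits $c$ and contains both $\bar b$ and $u$. Hence a report with top $c$ ranks $u$ last within $a^\perp$ if $\delta=1$, and second within $a^\perp$ if $\delta=2$. As $|a^\perp|\ge4$, some report with top $c$ does neither. So $\delta(R_3)$ depends only on the top of $R_3$.

Now suppose that top $c$ gives $\delta=1$ and top $c'$ gives $\delta=2$. Choose $\bar b\notin\{c,c',u\}$. Every report with top $c$ receives $\bar b$, so $M_3(R_1,R_2^b)=\{\bar b\}$. But a report with top $c'$ receives $c'$ or $u$. This contradiction proves the claim.

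Call an agent *steady* if $\delta$ is constant on all her reports. After renaming, the claim makes $\delta$ constant on agent 3's reports with tops in some $a^\perp$. Let $l$ be the loser under these reports. For each $c\in a^\perp$, the claim makes $\delta$ constant on $l$'s reports with tops in $c^\perp$. The sets $c^\perp$ all contain $a$, and together they contain every bundle. So $l$ is steady. The same argument shows that the loser under a steady agent's reports is steady.

Following losers from $l$, we reach a cycle of length two or three. In a cycle of length two, the third agent beats both others everywhere, as required.

In a cycle of length three, we may assume that 1 always beats 2, 2 always beats 3, and 3 always beats 1. Let agents 1 and 2 have top $a$, and let $b$ be agent 2's best bundle in $a^\perp$. By (B1), every report of agent 3 with top in $a^\perp$ receives $\bar b$. Taking a top other than $\bar b$ and an arbitrary second choice shows that $M_3=\{\bar b\}$. By cyclic symmetry, when all three agents have top $a$, nobody receives an item of $a$. This is impossible, since all items must be allocated.

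**Case 2: all other markets.** Take a compatible profile and three agents. By Observation 2, they form a submarket on the union $X$ of their tops. It is admissible and smaller than the whole market, so it has a dictator $i$. Call the other two agents $j$ and $k$.

We claim that $i$ beats $j$ and $k$ whenever the three have disjoint tops $a_i,a_j,a_k\subseteq X$ and the outsiders keep their reports. Choose a bundle $x\subseteq a_j\cup a_k$ that meets both. We have $x\in M_i$ for $X$-first reports of $j$ and $k$, and so for all reports with these tops by Lemma 1. Let $i$ report $a_j\succ x$ and let $j$ report $a_j\succ a_i$. If $i$ received $x$, it would be a Pareto improvement to give $a_j$ to $i$, $a_i$ to $j$, and everyone else her top. So $i$ receives $a_j$, and by (B2) $j$ does not beat $i$. The same holds for $k$.

At a compatible profile, the relation "beats" thus has no cycle of length three. So some agent $d$ beats all others. She continues to do so after either of the following moves to another compatible profile.

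- Only $d$ changes her report. The relations involving $d$ do not depend on her report.
- Agent $d$ and one other agent $j$ change their reports, keeping the union of their tops fixed. For each third agent $k$, the submarket of $\{d,j,k\}$ is unchanged and its dictator is $d$. So the claim applies.

These moves let any agent change her report below its top. They also let $d$ exchange an item of her top for any item of the same type outside it. Such exchanges connect all allocations, so the moves connect all compatible profiles. ∎

Name the agent of Lemma 2 agent 1. We will show that she is a dictator.

### Step 4: Against compatible reports, agent 1 can obtain any bundle.

**Lemma 3.** *If $P_{-1}$ is compatible, then $M_1(P_{-1})$ contains every bundle.*

*Proof.* Choose a counterexample $z\notin M_1(P_{-1})$ in which the set $K$ of other agents whose tops meet $z$ is as small as possible. By (B1), $|K|\ge2$.

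Fix $l\in K$, with top $a$. Choose a bundle $b$ disjoint from $z$ and from the tops of the $n-2$ agents other than 1 and $l$. Choose an allocation $B$ that gives $z$ to agent 1, $b$ to $l$, and their tops to the agents outside $K\cup\{1\}$. By Lemma 1, we may assume that each member of $K$ ranks her bundle in $B$ second.

Let $y\subseteq a\cup b$ be a bundle that meets both. By (B1), $y\in M_1$. When agent 1 reports $z\succ y$, she receives $y$, and so $b\notin M_l$.

Now let $l$ move $b$ to the top. The reports of the agents other than 1 remain compatible, and fewer of their tops meet $z$. So agent 1 receives $z$. Pareto optimality then forces the allocation $B$, in which $l$ receives $b$. This is a contradiction. ∎

### Step 5: A lemma on bystanders.

In both remaining steps, agent 1 will be denied a bundle $z$ and will take a bystander's favorite bundle $y$ instead. The next lemma turns this into a contradiction.

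**Lemma 4.** *Let $P$ be a profile, and let $\emptyset\ne S\subseteq N\setminus\{1\}$. Let $X$ be a set of items that forms an admissible market with the agents $N\setminus\{1\}$. For each $l\ne1$, let $\mathcal R_l$ be rich on $X$. Suppose that:*

1. *For each $k\in S$, we obtain a submarket on $X$ by fixing $R_1$, restricting $k$ to $\mathcal R_k$, and restricting every other $l\neq 1$ to $\mathcal R_l\cup\{R_l\}$.*
2. *At $P$, some $k_0\in S$ ranks the bundle $y$ first among the bundles in $X$.*
3. *At $P$, every agent outside $S\cup\{1\}$ prefers the bundles in $X\setminus y$ to the other bundles in $X$.*

*Then at $P$ some member of $S$ receives a bundle not contained in $X\setminus y$.*

*Proof.* By induction, the mechanism $g^k$ of the $k$-th submarket is an adaptive dictatorship. Run these mechanisms side by side, with each called agent $l$ answering $R_l$. Discard $g^k$ once $k$ has been called.

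The mechanisms still running always call the same agent next. To see this, give all uncalled agents $l$ reports in $\mathcal R_l$ that have the same best bundle among the remaining items. This profile belongs to every submarket still running. In each, the next agent must be the one to whom $f$ gives that bundle.

Stop at the first agent $l$ whose best remaining bundle under $R_l$ meets $y$. This happens no later than the turn of $k_0$. Let $L\subseteq X$ be the set of items remaining at that point. If $l\notin S$, then $k_0$ is also still waiting, so $L$ has width at least two and contains a bundle disjoint from $y$. This contradicts condition 3. So $l\in S$.

Against $P_{-l}$, the mechanism $g^l$ gives every report in $\mathcal R_l$ its best bundle in $L$. By richness, a bundle in $X$ belongs to $M_l(P_{-l})$ exactly when it lies in $L$. At $P$, agent $l$ therefore receives either her best bundle in $L$, which meets $y$, or a bundle not contained in $X$. ∎

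### Step 6: Agent 1 is a dictator when $p\ge n-1$.

We use Pareto optimality in the following form.

**Lemma 5.** *Fix a profile and a set $K$ of agents. Let $Y$ be the set of items not held by agents outside $K$. Let $C_i\subseteq Y$, for $i\in K$, be disjoint partial bundles with union $C$. Call a bundle $x\subseteq Y$ "right for $i$" if $x\cap C=C_i$. Suppose that each member of $K$ either holds a right bundle or prefers every right bundle to the one she holds. Then every member holds a right bundle.*

*Proof.* Let the members with right bundles keep them. The rest of $Y$ contains the current bundles and the sets $C_i$ of the other members. So these sets can be completed there to disjoint bundles, all of which are right. If there are any such members, this is a Pareto improvement. ∎

A report is *eager* for an item if it ranks all bundles containing that item above all other bundles.

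Suppose agent 1 is not a dictator. Choose reports $P_{-1}$, a bundle $z\notin M_1(P_{-1})$, and a set $E\subseteq N\setminus\{1\}$ whose members are eager for distinct items of $z$. Among all such choices, take one with $|E|$ as large as possible. It may be that $E=\emptyset$. For $l\in E$, call her item $\kappa_l$ her *key*. Put $S=N\setminus(E\cup\{1\})$. The members of $S$ keep their reports unless we say otherwise.

Maximality has two consequences.

- **(E1)** A bundle is in $M_1$ whenever more than $|E|$ other agents are eager for distinct items of it.
- **(E2)** If agent 1 has top $z$ and the members of $E$ are eager for their keys, then no member of $S$ invades $z$.

For (E2), if $S\ne\emptyset$ then $|E|\le n-2<p$, so some item of $z$ is not a key. By Observation 1, an invader could become eager for that item and continue to invade. This contradicts (E1).

Call a report of $l\in E$ *polite* if it is eager for her key and, among the bundles containing her key, prefers those with no other key.

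**Claim 1.** *We have $z\notin M_1$ for every choice of polite reports by $E$.*

*Proof.* Let agent 1 rank $z$ first and the bundles without keys next. As long as some impolite member of $E$ invades $z$, use Observation 1 to make her polite while she continues to invade.

When this process stops, apply Lemma 5 with $K=E\cup\{1\}$, $C_1=\emptyset$, and $C_l=\{\kappa_l\}$. The keys lie in $Y$ by (E2). The hypothesis holds for polite members by definition, for impolite members because they lack their keys, and for agent 1 because she does not hold $z$. So every member of $E$ holds her key. They all invade $z$, and hence they are all polite.

The same application of Lemma 5 works at any polite reports with $z\notin M_1$. By Observation 1, the members of $E$ can therefore switch, one at a time, to any polite reports while $z$ stays outside $M_1$. ∎

If $S=\emptyset$, complete the keys to disjoint bundles and use these as the tops of polite reports. Claim 1 then contradicts Lemma 3.

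So $S\ne\emptyset$. Let $X$ be the set of items outside $z$, and let $y$ be the best bundle in $X$ of some member of $S$. Let each member of $E$ compare bundles by the following criteria, in decreasing order of importance, and break the remaining ties arbitrarily:

1. containing her own key;
2. containing no other key;
3. being disjoint from $y$.

These reports are polite. From now on $P_{-1}$ denotes the resulting reports.

**Claim 2.** *We have $y\in M_1(P_{-1})$.*

*Proof.* Since $p\ge n-1$, we can choose distinct items $e_l\in y$ for all $l\ne1$, with $e_l$ of the same type as $\kappa_l$ when $l\in E$. Let $y^*$ be obtained from $y$ by replacing $e_l$ with $\kappa_l$ for each $l\in E$. Let $D$ consist of $y$ and all the keys. Call a report of $k\in S$ *modest* if it is eager for $e_k$ and, among the bundles containing $e_k$, prefers those with no other item of $D$.

Suppose the claim fails. Let $U\subseteq S$ be a largest set such that $y\notin M_1$ after the members of $U$ switch to some modest reports. At any such reports, if agent 1 has top $y$, no member of $S\setminus U$ invades $y$. Otherwise Observation 1 would let us add her to $U$.

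Put $C_1=y\setminus\{e_k:k\in U\}$. Let agent 1 rank $y$ first and the other bundles $x$ with $x\cap D=C_1$ next. Apply Lemma 5 to $K=E\cup U\cup\{1\}$, with this $C_1$ and with

$$C_k=\{e_k\}\quad(k\in U),\qquad C_l=\{\kappa_l\}\cap Y\quad(l\in E).$$

Here $y\subseteq Y$ and $C=D\cap Y$. Each member of $E\cup U$ prefers her right bundles to all other bundles in $Y$. So does agent 1, except possibly for $y$, which she does not hold. Hence all members of $K$ hold right bundles.

If $U=\emptyset$, this gives $y$ to agent 1, a contradiction. So $U\ne\emptyset$, and each $k\in U$ holds $e_k$. As in Claim 1, the members of $U$ can now switch to any modest reports while $y$ stays outside $M_1$. Let each $k\in U$ choose one that, among the bundles without $e_k$, prefers those disjoint from $D$.

The members of $E\cup U$ are eager for distinct items of $y^*$, so $y^*\in M_1$ by (E1). Let agent 1 report $y\succ y^*$. She receives $y^*$, which contains all the keys and every $e_k$ with $k\in U$. In particular $D\subseteq Y$. Apply Lemma 5 to the same $K$, now with

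$$C_1=y,\qquad C_k=\emptyset\quad(k\in U),\qquad C_l=\{\kappa_l\}\quad(l\in E).$$

The hypothesis holds for agent 1 and for $E$ because their right bundles are their best bundles. It holds for $k\in U$ because she lacks $e_k$. So agent 1 receives $y$, a contradiction. ∎

Let $R_1$ be the report $z\succ y$. By the two claims, agent 1 receives $y$ at $P$. By (E2), every member of $S$ receives a bundle in $X\setminus y$.

Assign further distinct items $\kappa_k\in z$ to the members of $S$, and for each $l\ne1$ let $\mathcal R_l$ be the set of reports eager for $\kappa_l$. These sets are rich on $X$. Condition 1 of Lemma 4 holds because, by (E1), agent 1 receives $z$ at all the profiles in question. Conditions 2 and 3 hold by construction. Lemma 4 now gives a contradiction, so agent 1 is a dictator.

### Step 7: Agent 1 is a dictator when $q\ge n(nr)^p$.

A bundle is *relevant* to a report if, for some $n-1$ bundles, it is the best bundle disjoint from all of them. By Pareto optimality, agents receive only relevant bundles. A report *ignores* a set of items if none of its relevant bundles meets that set. If $X$ has width at least $n$, then no bundle ranked below all the bundles in $X$ is relevant.

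**Lemma 6.** *A report has at most $(nr)^p$ relevant bundles.*

*Proof.* Identify the items with distinct real numbers. Write bundles as vectors in $\mathbb R^p$, where each coordinate has a fixed type. List the relevant bundles as $x^1\succ\dots\succ x^m$. Let $B^j$ be a union of $n-1$ bundles witnessing that $x^j$ is relevant, and let $B^j_s$ be its items of the type of coordinate $s$. Define

$$\phi_j(t_1,\dots,t_p)=\prod_{s=1}^p\ \prod_{e\in B^j_s}(t_s-e).$$

Then $\phi_j(x^j)\ne0$, and $\phi_j(x^i)=0$ for $i<j$. So these polynomials are linearly independent. Each has degree at most $(n-1)r$ in each variable, which gives $m\le((n-1)r+1)^p\le(nr)^p$. ∎

**Lemma 7.** *If an agent $k\ne1$ has top $o$, and all agents other than 1 and $k$ ignore $o$, then $M_1$ contains every bundle disjoint from $o$.*

*Proof.* Fix $R_k$ and restrict all other agents to reports that ignore $o$. Agent $k$ always receives $o$. Since $q-1\ge n$, these sets of reports are rich on the items outside $o$. They form an admissible submarket, which has a dictator by induction. By Lemma 3, agent 1 can take any other agent's top when the others' reports are compatible. So the dictator is agent 1. ∎

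**Lemma 8.** *Let $k\ne1$. Fix reports for the agents other than 1 and $k$ that all ignore a set $G$ of width at least three. Suppose that*

**(H)** *for any disjoint bundles $c,b\subseteq G$, agent $k$ has a report $c\succ b$ at which $M_1$ contains every bundle in $G$.*

*Then $k$ never invades agent 1's top, whatever the two of them report.*

*Proof.* Suppose $k$ invades $z$ with bundle $c$. Choose a bundle $b\subseteq G$ disjoint from $z$ and $c$, and a bundle $y\subseteq b\cup c$ that meets both $b$ and $c$. Let $k$ use any report $c\succ b$. By Observation 1, $z\notin M_1$.

We claim that $y\notin M_1$ as well. Otherwise agent 1 receives $y$ when she reports $z\succ y$, and so $b\notin M_k$. But if $k$ moves $b$ to the top, agent 1 receives $z$ by Lemma 7. Nobody else then holds an item of $b$, so $k$ receives $b$. This contradiction proves the claim.

If $c\subseteq G$, the claim contradicts (H). So $k$ never invades any top of agent 1 with a bundle in $G$.

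For general $c$, choose a bundle $v\subseteq G$ disjoint from $b$ and $c$, and let agent 1 report $y\succ v$. She does not receive $y$. Agent $k$ must receive $c$ or $b$, since otherwise giving $v$ to agent 1 and $b$ to $k$ is a Pareto improvement. So $k$ invades $y$, and she still does after switching to $b\succ c$. Pareto optimality then gives $v$ to agent 1 and $b$ to $k$. Now $k$ invades $y$ with a bundle in $G$, a contradiction. ∎

Fix arbitrary reports $Q_2,\dots,Q_n$. Deleting all their relevant bundles leaves width at least $(nr)^p\ge 9$, by Lemma 6. So they all ignore some union $F$ of five disjoint bundles. Let $X$ be the set of items outside $F$. Its width is at least $q-5\ge(n-1)(nr)^p$, so it forms an admissible market with $n-1$ agents.

For $j\ne1$, let every agent $l\notin\{1,j\}$ report $Q_l$. The $F$-first reports of agents 1 and $j$ then form a submarket on $F$, which has a dictator by Step 2.

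**Claim 3.** *The dictator of this submarket is agent 1.*

*Proof.* Suppose it is $j$. Choose disjoint bundles $o,o'\subseteq F$ and a bundle $z\subseteq o\cup o'$ that meets both. Put $G=F\setminus(o\cup o')$ and $S=N\setminus\{1,j\}$. Let $y\subseteq X$ be the top of $Q_{k_0}$ for some $k_0\in S$.

Define a profile $P$ as follows. Agent 1 reports $z\succ y$. Agent $j$ ranks $o$ first, then the bundles in $X\setminus y$, and then the other bundles in $X$. Each $l\in S$ reports $Q_l$.

In the submarket on $F$, agent $j$ invades $z$ with $o$. By Observation 1, $z\notin M_1(P_{-1})$. By Lemma 7, $y\in M_1(P_{-1})$. So at $P$ agent 1 receives $y$, and every member of $S$ receives a bundle in $X\setminus y$.

We derive a contradiction from Lemma 4. Let $\mathcal R_j$ consist of the reports that rank $o$ first and the bundles in $X$ next. For $l\in S$, let $\mathcal R_l$ consist of the reports that rank $o'$ first and the bundles in $X$ next. Only condition 1 needs proof.

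Consider reports allowed by that condition. Agent $j$ has top $o$, and at least one member of $S$ has top $o'$. Agent $j$ can receive only $o$ or a bundle in $X$. A member of $S$ can receive only $o'$ or a bundle in $X$.

Condition (H) holds for every $k\in S$ and the set $G$. Indeed, a report that ranks $c,b\subseteq G$ first and the bundles in $X$ next ignores $o$, so Lemma 7 applies to $j$ and $o$. By Lemma 8, no member of $S$ invades agent 1's top.

Suppose $z\notin M_1$ at these reports. Let agent 1 report $z\succ v$ for some bundle $v\subseteq G$. She receives $v$, because everyone else ignores $G$. No member of $S$ receives $o'$, since it meets $z$. So all items of $o'$ are unallocated although $o'$ is someone's top. This contradicts Pareto optimality.

Hence $z\in M_1$. Under $R_1$, agent 1 receives $z$ and everyone else receives a bundle in $X$. This is condition 1, and Lemma 4 gives the contradiction. ∎

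By Claim 3, condition (H) holds with $G=F$ for every agent other than 1, when the remaining agents $l$ report $Q_l$. By Lemma 8, nobody invades agent 1's top at the reports $Q_2,\dots,Q_n$. By Pareto optimality, she receives it. These reports were arbitrary, so agent 1 is a dictator. This completes the proof of Theorem 1. ∎

## 4 Consequences

The impossibility theorems mentioned in the Introduction say that not all endowments can be respected. On the unrestricted domain, we can now say that not even two can be.

**Proposition 1.** *In a multi-type housing market with $p\ge\max\{2,n-1\}$, a strategy-proof and Pareto optimal mechanism guarantees at most one agent a bundle as good as her endowment.*

*Proof.* Take any agent other than the dictator. If both she and the dictator rank her endowment first, she receives something worse. ∎

Individual incentives also imply a form of group incentives.

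**Proposition 2.** *Under the hypothesis of Theorem 1, no coalition can misreport to a strategy-proof and Pareto optimal mechanism so that all its members strictly gain.*

*Proof.* The first member called under truthful reporting is called at the same history after the misreport. She was already receiving her best remaining bundle. ∎

Finally, consider lotteries over mechanisms whose reports are linear orders. A lottery is *anonymous* if renaming the agents renames its distribution over allocations accordingly. *Random serial dictatorship* lets the agents pick in a uniformly random order. Bade (2020) proved the counterpart of the next result for non-bossy mechanisms with $p=1$.

**Proposition 3.** *Under the hypothesis of Theorem 1, every anonymous lottery over strategy-proof and Pareto optimal mechanisms gives the same distribution over allocations as random serial dictatorship, at every profile.*

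*Proof.* Assign the agents uniformly at random to the roles of an adaptive dictatorship. The next role called depends only on the earlier roles and their occupants. So its occupant is uniform among the agents not yet called, and the agents pick in a uniformly random order. By Theorem 1, this applies to every mechanism in the lottery. An anonymous lottery is unchanged by a random assignment of roles. ∎

## 5 Summary and Future Work

We have characterized all strategy-proof and Pareto optimal mechanisms for allocating bundles when $p\ge n-1$ or the supply is large. Several questions remain. Does the characterization hold for every $p\ge2$ and $q\ge n$? The smallest open case has four agents, four houses, and four cars. Does it hold for lexicographic or additive preferences? Our proof uses second choices that these domains may not allow. Which mechanisms become possible when items have several identical copies?
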